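\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Unitarity of the Askey-Wilson function transform]
{A short proof of the unitarity of the Askey-Wilson function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Koelink and Stokman
that the Askey-Wilson function transform is unitary, and that it is
inverted by the transform with dual parameters. We write down compactly
supported functions $f_k$ ($k\in\mathbb{Z}$), each a quotient of infinite
products, which span a dense subspace and which the transform sends to
their duals $\widetilde{f}_{1-k}$. The transform of $f_k$ is computed from
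the Askey-Wilson integral and the non-terminating $q$-Saalsch\"utz sum.
The proof covers the whole parameter domain of the original theorem, and it
uses no difference equation and no asymptotics.
\end{abstract}

\maketitle


\section{Introduction.}

In \cite{KS2} Koelink and Stokman proved the Plancherel and inversion
formula for the Askey-Wilson function transform $\mathcal{F}$, which had
come up in harmonic analysis on the quantum $SU(1,1)$ group \cite{KS1}.
The kernel of $\mathcal{F}$ is a very well poised ${}_8\phi_7$ series,
studied earlier by Ismail and Rahman \cite{IR} and by Suslov \cite{Su}.
The measure $\nu$ of the transform has a continuous part on the unit circle
and infinitely many discrete masses. The theorem says that $\mathcal{F}$ is
unitary, and that its inverse is the same transform
$\widetilde{\mathcal{F}}$ taken at dual parameters.

We know of two proofs. The original one starts from the $q$-difference
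equation of the kernel. It expands the kernel in asymptotically free
solutions, expresses truncated inner products as Wronskians, and finds the
limits of these Wronskians separately for the discrete, the continuous and
the mixed part of the spectrum. The second proof is due to Stokman
\cite[\S 8]{St2}. It passes to a non-symmetric transform, and it uses the
double affine Hecke algebra to invert this transform on a direct sum of two
cyclic modules. The image of one cyclic vector is obtained from the theory
of Macdonald-Koornwinder polynomials, and the image of the other requires
an argument with elliptic functions.

The aim of this paper is to derive the theorem from the single formula
\begin{equation}\label{key}
\mathcal{F}f_k=\widetilde{f}_{1-k},\qquad k\in\mathbb{Z}.
\end{equation}
The infinitely many masses of $\nu$ come from theta functions in the
denominator of its weight. The function $f_k$ cancels half of these theta
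functions together with a factor in the numerator, and what remains of
$f_k\,d\nu$ is an ordinary Askey-Wilson measure. The kernel can be
integrated against such a measure term by term, and the result is a product
of the same shape as $f_k$. The $f_k$ have compact support, so that all
integrals are over compact sets, and they span a dense subspace by the
Weierstrass approximation theorem. Apart from Bailey's transformation,
which already enters in the definition of the kernel, we quote only two
identities: the Askey-Wilson integral and the non-terminating
$q$-Saalsch\"utz sum. No result of \cite{KS2} is assumed.

The plan of inverting a transform on an explicit dense subspace is an old
one, familiar from the Hermite functions in Fourier analysis. For
difference Fourier transforms it goes back to Cherednik's work on Gaussians
\cite{C}. The closest earlier work is that of Stokman \cite{St1},
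\cite{St2}. In \cite{St1} he computed the transforms of Askey-Wilson
polynomials multiplied by Gaussians, with the help of the inversion
formula, and he showed that these determine $\mathcal{F}$ under extra
conditions on the parameters. Groenevelt \cite[Remark 6.8]{G} obtained the
unitarity of a Wilson function transform from the images of an orthogonal
basis. The use of duality to identify $\widetilde{\mathcal{F}}$ with the
adjoint of $\mathcal{F}$ is taken from \cite[\S 9]{KS2}, and the sources of
our integral evaluation are given in remark \ref{sources}. What we believe
to be new is the family $\{f_k\}$ with the property \eqref{key}, and the
proof based on it.

The paper is organized as follows. In \S 2 we recall the Askey-Wilson
measure, and in \S 3 the Askey-Wilson function and its duality. The
transform and the theorem are presented in \S 4. The proof takes up the
three remaining sections: in \S 5 we evaluate the integral, in \S 6 we
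introduce the functions $f_k$ and prove \eqref{key}, and in \S 7 we deduce
the theorem.

{\it Notations and conventions:}
We fix $0<q<1$ and follow \cite{GR} for $q$-shifted factorials and for the
series ${}_{r+1}\phi_r$ and ${}_8W_7$. We put
\[
h(x;\alpha)=(\alpha x,\alpha/x;q)_\infty,\qquad
\theta(x)=(x,q/x;q)_\infty,
\]
and we abbreviate products by $h(x;\alpha,\beta)=h(x;\alpha)h(x;\beta)$,
$\theta(x,y)=\theta(x)\theta(y)$, and so on. Directly from the definition,
\begin{equation}\label{theta}
\theta(q^kx)=q^{-k(k-1)/2}(-x)^{-k}\theta(x),\qquad k\in\mathbb{Z}.
\end{equation}
We write $\mathbb{Z}_+=\{0,1,2,\ldots\}$, and $\mathbb{T}$ is the
positively oriented unit circle. A function $f$ is called inversion
invariant if $f(x^{-1})=f(x)$. Compactness refers to the topology of
$\mathbb{C}\setminus\{0\}$.


\section{The Askey-Wilson measure.}

Every measure in this paper is made from an inversion invariant meromorphic
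{\it weight} $w$ and a discrete set $\Sigma$ of real {\it mass points} of
modulus greater than one. The integral of a function $f$ is
\begin{equation}\label{measure}
\frac{1}{4\pi i}\int_{\mathbb{T}}f(x)w(x)\frac{dx}{x}
+\frac{1}{2}\sum_{x\in\Sigma}\bigl(f(x)+f(x^{-1})\bigr)
\operatorname*{Res}_{y=x}\frac{w(y)}{y}.
\end{equation}
Near a mass point $x$ our weights always have the form
\[
w(y)=\frac{(y^2,y^{-2};q)_\infty}{h(y;\alpha)}\,g(y),\qquad
x=\alpha q^j,\quad j\in\mathbb{Z}_+,
\]
with $g$ analytic at $x$. For $\alpha^2\notin q^{\mathbb{Z}}$ this gives
\begin{equation}\label{residue}
\operatorname*{Res}_{y=x}\frac{w(y)}{y}=
\frac{(x^{-2};q)_\infty}{(q;q)_\infty\,(q^{-j},\alpha x;q)_j}\,g(x).
\end{equation}
The coefficient of $g(x)$ is positive and continuous in $\alpha$, because
the $2j$ factors of $(q^{-j},\alpha x;q)_j$ are all negative. For
$\alpha^2\in q^{\mathbb{Z}}$ we define the masses by continuity, as is done
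in \cite[\S 5]{KS2}. That is, we read the residue in \eqref{measure} as the
right hand side of \eqref{residue}. This expression does not change if $w$
is rewritten with $(\alpha q^n,j-n)$ in place of $(\alpha,j)$, where
$0\leq n\leq j$. So in all cases, multiplying $w$ by a function analytic at
$x$ multiplies the mass at $x$ by the value of that function.

Let $a_1,\ldots,a_4$ be non-zero real numbers with $a_ia_j<1$ for
$i\neq j$. The Askey-Wilson measure $dm(x;a_1,a_2,a_3,a_4)$ has weight
\[
\frac{(x^2,x^{-2};q)_\infty}{h(x;a_1,a_2,a_3,a_4)},
\]
and its mass points are the finitely many $a_iq^j$ ($j\in\mathbb{Z}_+$) of
modulus greater than one. Its total mass is given by the Askey-Wilson
integral
\begin{equation}\label{AW}
\int dm(x;a_1,a_2,a_3,a_4)=
\frac{(a_1a_2a_3a_4;q)_\infty}{(q;q)_\infty\prod_{i<j}(a_ia_j;q)_\infty},
\end{equation}
see \cite[\S 2]{AW} or \cite[\S 6.1 and \S 7.5]{GR}. When no $a_i^2$ lies
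in $q^{\mathbb{Z}}$, this is the usual contour integral with its contour
moved to $\mathbb{T}$. For the other values one replaces each $a_i$ by
$ra_i$ and lets $r\uparrow 1$. The weight stays bounded on $\mathbb{T}$ in
this limit, since $\rho|1\pm x|^2\leq|1\pm\rho x|^2$ for $x\in\mathbb{T}$
and $\rho>0$.


\section{The Askey-Wilson function.}

We work with the parameter domain of \cite{KS2}.

\begin{Def}
The domain $V$ consists of the $(a,b,c,d,t)\in\mathbb{R}^5$ for which
\[
t<0,\qquad 0<b,c\leq a<d/q,\qquad bd,cd\geq q,\qquad ab,ac<1.
\]
\end{Def}

From now on $(a,b,c,d,t)\in V$, and we set $e=q/d$. The dual parameters are
\[
\tilde{a}=\sqrt{abc/e},\quad \tilde{b}=ab/\tilde{a},\quad
\tilde{c}=ac/\tilde{a},\quad \tilde{d}=ad/\tilde{a},\quad
\tilde{t}=1/(qadt),
\]
and a tilde on any other object means that it is formed with these
parameters. Thus $\tilde{e}=e\tilde{a}/a$, and
\begin{equation}\label{products}
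\tilde{a}\tilde{b}=ab,\quad \tilde{a}\tilde{c}=ac,\quad
\tilde{b}\tilde{e}=be,\quad \tilde{c}\tilde{e}=ce,\quad
\tilde{a}\tilde{e}=bc,\quad \tilde{b}\tilde{c}=ae.
\end{equation}
The conditions defining $V$ say that $t<0$, that $a,b,c,e>0$, and that
\[
\max(ae,bc)\leq\min(ab,ac),\qquad \max(ab,ac)<1.
\]
By \eqref{products} and $\tilde{a}\tilde{d}=ad$, duality is therefore an
involution of $V$. Note that $b,c,e<1$, and that the product of any two of
$a,b,c,e$ is less than one.

Put $s=dt$ and $u_k=sq^k$ for $k\in\mathbb{Z}$. The transform acts on
functions on the set $X=\mathbb{T}\cup S\cup S^{-1}$, where
\[
S=\{aq^j \mid j\in\mathbb{Z}_+,\ aq^j>1\}\cup
\{u_k \mid k\in\mathbb{Z},\ u_k<-1\}.
\]
No positive point of $X$ exceeds $\max(1,a)$, hence
\begin{equation}\label{nopoles}
bx,\ cx,\ ex\notin[1,\infty),\qquad x\in X.
\end{equation}

The Askey-Wilson function is given for $|\gamma|>\tilde{e}$ by
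\begin{equation}\label{phi}
\begin{split}
\phi_\gamma(x)={}&\frac{h(x;a\tilde{e}\gamma)}
{(\tilde{a}\tilde{b}\tilde{c}\gamma,\tilde{e}\gamma,bc;q)_\infty\,h(x;e)}\\
&\times{}_8W_7\bigl(\tilde{a}\tilde{b}\tilde{c}\gamma/q;ax,a/x,
\tilde{a}\gamma,\tilde{b}\gamma,\tilde{c}\gamma;q,\tilde{e}/\gamma\bigr),
\end{split}
\end{equation}
and it is extended to $0<|\gamma|\leq\tilde{e}$ by
$\phi_\gamma=\phi_{\gamma^{-1}}$. For $a/e\notin q^{\mathbb{Z}}$, Bailey's
transformation \cite[(III.36)]{GR}, with its six parameters taken to be
$\tilde{a}\tilde{b}\tilde{c}\gamma/q$, $\tilde{b}\gamma$,
$\tilde{c}\gamma$, $ax$, $a/x$, $\tilde{a}\gamma$ in this order, states
that
\begin{equation}\label{Bailey}
\begin{split}
\phi_\gamma(x)={}&\frac{1}{(bc,ae,e/a;q)_\infty}\,
{}_4\phi_3\left(\begin{matrix}ax,a/x,\tilde{a}\gamma,\tilde{a}/\gamma\\
ab,ac,qa/e\end{matrix};q,q\right)\\
&+\frac{(be,ce;q)_\infty}{(ab,ac,bc,ae,a/e;q)_\infty}\,
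\frac{h(x;a)h(\gamma;\tilde{a})}{h(x;e)h(\gamma;\tilde{e})}\\
&\qquad\times
{}_4\phi_3\left(\begin{matrix}ex,e/x,\tilde{e}\gamma,\tilde{e}/\gamma\\
be,ce,qe/a\end{matrix};q,q\right).
\end{split}
\end{equation}
The following properties of the kernel are known from \cite{KS2}. We
include the verification.

\begin{lem}\label{kernel}
On $X\times\widetilde{X}$ the function $(x,\gamma)\mapsto\phi_\gamma(x)$ is
real valued and inversion invariant in each variable, and
$\phi_\gamma(x)=\widetilde{\phi}_x(\gamma)$. At every point of this set it
is jointly continuous in $x$, $\gamma$ and the parameters.
\end{lem}

\begin{proof}
Let $x\in X$ and $\gamma\in\widetilde{X}$, with $|\gamma|\geq 1$. In
\eqref{phi}, the denominators
$(a\tilde{e}\gamma x,a\tilde{e}\gamma/x;q)_n$ of the series cancel against
$h(x;a\tilde{e}\gamma)$, and the denominator
$1-\tilde{a}\tilde{b}\tilde{c}\gamma/q$ cancels within each term. The other
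denominators are non-zero by \eqref{products}, \eqref{nopoles} and the dual
of \eqref{nopoles}. Since $|\tilde{e}/\gamma|<1$, the expression
\eqref{phi} converges uniformly near the given point and parameters, so it
is continuous there. For $a/e\notin q^{\mathbb{Z}}$ the remaining
assertions can be read off from \eqref{Bailey}, using \eqref{products},
$\tilde{a}/\tilde{e}=a/e$ and $x,\gamma\in\mathbb{T}\cup\mathbb{R}$. They
carry over to $a/e\in q^{\mathbb{Z}}$ by continuity in $e$, with $x$ and
$\gamma$ held fixed.
\end{proof}


\section{The Askey-Wilson function transform.}

Let $\nu$ be the measure \eqref{measure} with weight $KW$ and with $S$ as
its set of mass points, where
\begin{align*}
W(x)&=\frac{(x^2,x^{-2};q)_\infty\,h(x;e)}{h(x;a,b,c)\,\theta(sx,s/x)},\\
K&=(q,ab,ac,bc,ae;q)_\infty
\sqrt{\frac{\theta(as,bs,cs,es)}{qabcdt^2}}.
\end{align*}
This is the measure of \cite[\S 5]{KS2}, with the same normalization. By
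\eqref{theta},
\begin{equation}\label{split}
\theta(sx,s/x)=q^{k(k-1)}s^{2k}\,h(x;u_k,q/u_k),\qquad k\in\mathbb{Z}.
\end{equation}
So we can apply \eqref{residue} with $\alpha=a$ at the points $aq^j\in S$,
and with $\alpha=u_k$ at the points $u_k\in S$. In both cases $g(x)>0$, by
\eqref{nopoles}. On $\mathbb{T}$ the weight is continuous and non-negative.
Hence $\nu$ is a positive measure on $X$, finite on compact sets.

\begin{Def}
We write $\mathcal{H}$ for the Hilbert space of inversion invariant
functions in $L^2(\nu)$, and $\mathcal{D}$ for its dense subspace of
compactly supported functions. The Askey-Wilson function transform of
$f\in\mathcal{D}$ is
\[
(\mathcal{F}f)(\gamma)=\int f(x)\phi_\gamma(x)\,d\nu(x),\qquad
\gamma\in\widetilde{X}.
\]
\end{Def}

In \cite{KS2} the kernel carries a complex conjugation, which has no effect
by lemma \ref{kernel}. The same lemma shows that $\mathcal{F}f$ is
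continuous and inversion invariant on $\widetilde{X}$. The result to be
proved is \cite[Theorem 1]{KS2}.

\begin{thm}[Koelink and Stokman]\label{main}
For all $(a,b,c,d,t)\in V$, the transform $\mathcal{F}$ maps $\mathcal{D}$
into $\widetilde{\mathcal{H}}$ and has a continuous extension to
$\mathcal{H}$. This extension is a unitary operator from $\mathcal{H}$ onto
$\widetilde{\mathcal{H}}$, and its inverse is the extension of
$\widetilde{\mathcal{F}}$.
\end{thm}


\section{An integral evaluation.}

In this section we integrate the Askey-Wilson function against an
Askey-Wilson measure that shares three of its parameters. We use the
non-terminating $q$-Saalsch\"utz sum \cite[(II.24)]{GR}: if $EF=qABC$ and
no denominator vanishes, then
\begin{equation}\label{Saal}
\begin{split}
&{}_3\phi_2\left(\begin{matrix}A,B,C\\E,F\end{matrix};q,q\right)\\
&\quad+\frac{(q/E,A,B,C,qF/E;q)_\infty}{(E/q,qA/E,qB/E,qC/E,F;q)_\infty}\,
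{}_3\phi_2\left(\begin{matrix}qA/E,qB/E,qC/E\\q^2/E,qF/E\end{matrix}
;q,q\right)\\
&=\frac{(q/E,F/A,F/B,F/C;q)_\infty}{(qA/E,qB/E,qC/E,F;q)_\infty}.
\end{split}
\end{equation}

\begin{prop}\label{integral}
For $u\in sq^{\mathbb{Z}}$ and $\gamma\in\widetilde{X}$,
\[
\int\phi_\gamma(x)\,dm(x;a,b,c,u)=
\frac{1}{(q,ab,ac,bc,ae,au,bu,cu,eu;q)_\infty}\,
\frac{h(\gamma;\tilde{a}eu)}{h(\gamma;\tilde{e})}.
\]
\end{prop}

\begin{proof}
The support of the measure is a compact subset of $X$. Suppose first that
$a/e\notin q^{\mathbb{Z}}$. In this case we prove the formula for every
$\gamma\neq 0$ with $h(\gamma;\tilde{e})\neq 0$.

The $n$th terms of the two series in \eqref{Bailey}, with their prefactors
included, depend on $x$ only through $h(x;a)/h(x;\alpha q^n)$. Here
$\alpha=a$ for the first series and $\alpha=e$ for the second.
Multiplication by this function changes the weight of $dm(x;a,b,c,u)$ into
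the weight of $dm(x;\alpha q^n,b,c,u)$, and the function vanishes at those
mass points of the first measure which the second one lacks. So \eqref{AW}
gives
\begin{align*}
\int\frac{h(x;a)}{h(x;\alpha q^n)}\,dm(x;a,b,c,u)
&=\int dm(x;\alpha q^n,b,c,u)\\
&=\frac{(\alpha bcu;q)_\infty}
{(q,bc,bu,cu,\alpha b,\alpha c,\alpha u;q)_\infty}\,
\frac{(\alpha b,\alpha c,\alpha u;q)_n}{(\alpha bcu;q)_n}.
\end{align*}
Both series converge uniformly on the support, so we may integrate them
term by term. The factors $(\alpha b,\alpha c;q)_n$ cancel, and we find
\[
\int\phi_\gamma(x)\,dm(x;a,b,c,u)=
\frac{(abcu;q)_\infty}{(q,ab,ac,bc,bc,ae,au,bu,cu,e/a;q)_\infty}\,J,
\]
where
\begin{align*}
J={}&{}_3\phi_2\left(\begin{matrix}au,\tilde{a}\gamma,\tilde{a}/\gamma\\
qa/e,abcu\end{matrix};q,q\right)\\
&+\frac{(e/a,au,bceu;q)_\infty\,h(\gamma;\tilde{a})}
{(a/e,eu,abcu;q)_\infty\,h(\gamma;\tilde{e})}\,
{}_3\phi_2\left(\begin{matrix}eu,\tilde{e}\gamma,\tilde{e}/\gamma\\
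qe/a,bceu\end{matrix};q,q\right).
\end{align*}
This is the left hand side of \eqref{Saal} with
\[
A=au,\qquad B=\tilde{a}\gamma,\qquad C=\tilde{a}/\gamma,\qquad
E=qa/e,\qquad F=abcu.
\]
The condition $EF=qABC$ holds because $\tilde{a}^2=abc/e$. Hence
\[
J=\frac{(e/a,bc;q)_\infty}{(eu,abcu;q)_\infty}\,
\frac{h(\gamma;\tilde{a}eu)}{h(\gamma;\tilde{e})},
\]
which gives the stated formula.

If $a/e\in q^{\mathbb{Z}}$, we approach $e$ from below with $a,b,c,s,u$ and
$\gamma$ held fixed. The measure does not change, and both sides of the
formula are continuous in $e$ by lemma \ref{kernel} and the dual of
\eqref{nopoles}.
\end{proof}

\begin{rem}\label{sources}
Term by term integration of this kind is the method by which Askey and
Wilson \cite{AW} proved their orthogonality relations. At
$\gamma=\tilde{a}q^n$ the formula reduces to one of their connection
coefficients, see \cite[\S 7.6]{GR}. Its limit as $u\to 0$ is the degree
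zero case of \cite[Proposition 4.1]{St1}.
\end{rem}


\section{A self-dual family of functions.}

We now choose the functions that reduce $\nu$ to the measures of
proposition \ref{integral}.

\begin{Def}
For $k\in\mathbb{Z}$ let $P_k=(au_k,bu_k,cu_k,eu_k;q)_\infty>0$ and
\[
f_k(x)=|s|^k\sqrt{P_k}\;\frac{h(x;q/u_k)}{h(x;e)},\qquad x\in X.
\]
\end{Def}

The function $f_k$ is real valued, continuous and inversion invariant on
$X$. It vanishes at the points $u_j^{\pm1}$ with $j<k$, so
$f_k\in\mathcal{D}$.

\begin{lem}\label{dense}
Let $g$ be an inversion invariant function on $X$ which is
$\nu$-integrable on compact sets. If $\int gf_k\,d\nu=0$ for all
$k\in\mathbb{Z}$, then $g=0$ almost everywhere. In particular, the $f_k$
span a dense subspace of $\mathcal{H}$.
\end{lem}

\begin{proof}
Fix $k$ with $u_k<-1$. Then $f_k$ is positive on the compact set
$X_k=X\setminus\{u_j^{\pm1}\mid j<k\}$ and zero on the rest of $X$. For
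$n\in\mathbb{Z}_+$, the function $f_{k+n}$ is a non-zero multiple of
\[
\bigl(qx/u_{k+n},\,q/(u_{k+n}x);q\bigr)_n\,f_k(x),
\]
and the first factor is a polynomial of exact degree $n$ in $x+x^{-1}$. So
the finite, inversion invariant measure $gf_k\,d\nu$ on $X_k$ annihilates
all polynomials in the real variable $x+x^{-1}$. By the Weierstrass
approximation theorem it is the zero measure, whence $g=0$ almost
everywhere on $X_k$. The sets $X_k$ exhaust $X$.
\end{proof}

\begin{prop}\label{image}
For all $k\in\mathbb{Z}$ we have $\mathcal{F}f_k=\widetilde{f}_{1-k}$.
\end{prop}

\begin{proof}
By \eqref{split}, the product $f_kW$ is a constant multiple of the weight
of $dm(x;a,b,c,u_k)$. The points of $S$ which are not mass points of this
measure are the $u_j$ with $j<k$, and there $f_k$ vanishes. Therefore
\begin{equation}\label{reduction}
f_k(x)\,d\nu(x)=Kq^{-k(k-1)}|s|^{-k}\sqrt{P_k}\;dm(x;a,b,c,u_k).
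\end{equation}
From $\tilde{s}=1/(q\tilde{a}t)$ and the definition of the dual parameters
we get
\begin{equation}\label{pairs}
\tilde{a}e=\tilde{b}c=\tilde{c}b=\tilde{e}a=\frac{1}{s\tilde{s}}
=\frac{q}{u_k\tilde{u}_{1-k}}.
\end{equation}
In particular $\tilde{a}eu_k=q/\tilde{u}_{1-k}$, so \eqref{reduction} and
proposition \ref{integral} give
\begin{equation}\label{almost}
(\mathcal{F}f_k)(\gamma)=
\frac{Kq^{-k(k-1)}|s|^{-k}}{(q,ab,ac,bc,ae;q)_\infty\sqrt{P_k}}\;
\frac{h(\gamma;q/\tilde{u}_{1-k})}{h(\gamma;\tilde{e})}.
\end{equation}
It remains to identify the constant. By \eqref{pairs}, the four factors of
$P_k$ pair off with those of $\widetilde{P}_{1-k}$ to form theta functions,
and $abces^4=(s/\tilde{s})^2$. With \eqref{theta} this yields
\[
P_k\widetilde{P}_{1-k}=\theta(au_k,bu_k,cu_k,eu_k)
=q^{-2k(k-1)}(\tilde{s}/s)^{2k}\,\theta(as,bs,cs,es).
\]
Since $qabcdt^2=\tilde{s}^{-2}$, the definition of $K$ can be written as
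\[
K=(q,ab,ac,bc,ae;q)_\infty\,q^{k(k-1)}|s|^k|\tilde{s}|^{1-k}
\sqrt{P_k\widetilde{P}_{1-k}}.
\]
So the constant in \eqref{almost} equals
$|\tilde{s}|^{1-k}\widetilde{P}_{1-k}^{\,1/2}$, which is the constant in
$\widetilde{f}_{1-k}$.
\end{proof}


\section{Proof of theorem \ref{main}.}

Let $f\in\mathcal{D}$ and $l\in\mathbb{Z}$. Proposition \ref{image} for the
dual parameters says that
$\widetilde{\mathcal{F}}\widetilde{f}_{1-l}=f_l$. Both $f$ and
$\widetilde{f}_{1-l}$ have compact support, so Fubini's theorem and lemma
\ref{kernel} give
\begin{equation}\label{adjoint}
\int(\mathcal{F}f)\,\widetilde{f}_{1-l}\,d\widetilde{\nu}
=\int f\,\bigl(\widetilde{\mathcal{F}}\widetilde{f}_{1-l}\bigr)\,d\nu
=\int ff_l\,d\nu.
\end{equation}
For $f=f_k$ this reads
\[
\bigl\langle\widetilde{f}_{1-k},\widetilde{f}_{1-l}
\bigr\rangle_{\widetilde{\mathcal{H}}}
=\langle f_k,f_l\rangle_{\mathcal{H}},\qquad k,l\in\mathbb{Z}.
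\]
By lemma \ref{dense} the two families span dense subspaces. Hence there is
a unique unitary operator $U$ from $\mathcal{H}$ onto
$\widetilde{\mathcal{H}}$ with $Uf_k=\widetilde{f}_{1-k}$ for all $k$.

For arbitrary $f\in\mathcal{D}$, the right hand side of \eqref{adjoint}
equals $\int(Uf)\,\widetilde{f}_{1-l}\,d\widetilde{\nu}$. Lemma \ref{dense}
for the dual parameters, applied to $g=\mathcal{F}f-Uf$, shows that
$\mathcal{F}f=Uf$. Thus $\mathcal{F}$ maps $\mathcal{D}$ into
$\widetilde{\mathcal{H}}$, and $U$ is its continuous extension.

In the same way $\widetilde{\mathcal{F}}$ extends to the unitary operator
that sends $\widetilde{f}_{1-k}$ to $f_k$ for all $k$. This operator is
$U^{-1}$, and theorem \ref{main} is proved.\qed

\begin{rem}
The orthogonality relations of \cite[\S 7]{KS2}, which are a step in the
original proof, now come out as a consequence. For
$\gamma\in\widetilde{S}$, the transform $\widetilde{\mathcal{F}}$ sends the
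characteristic function of $\{\gamma,\gamma^{-1}\}$ to
$2\widetilde{\nu}(\{\gamma\})\phi_\gamma$. Hence
$\phi_\gamma\in\mathcal{H}$ and
\[
\langle\phi_\gamma,\phi_{\gamma'}\rangle_{\mathcal{H}}
=\frac{\delta_{\gamma,\gamma'}}{2\widetilde{\nu}(\{\gamma\})},\qquad
\gamma,\gamma'\in\widetilde{S}.
\]
\end{rem}


\end{document}
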